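\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\dot B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathscr S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
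\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The maximal solid critical phase space]
{The maximal solid critical phase space for nondiffusive parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Incompressible viscous flows coupled to a nondiffusive internal variable are known to be locally well posed in $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$ for $2d\le p<\infty$, and can be ill posed for $p=\infty$. We locate the boundary between these two behaviours. We construct a scale-invariant algebra $\mathcal A$, defined by two pointwise conditions on the Littlewood--Paley blocks, and prove local Hadamard well-posedness in $\mathcal A^{-1}\times\mathcal A$ for $d\ge2$ and every smooth law that is affine in the velocity gradient. This phase space contains the Besov spaces above for all finite $p$, as well as data outside $\dot B^{-1}_{\infty,1}\times\dot B^0_{\infty,1}$. It is optimal: for non-resistive MHD, Hookean viscoelasticity and Oldroyd--B, its norm is the weakest scale-invariant solid norm in which the rest state is stable. When the $j$th block of the data has normalized size $a_j$ in $L^\infty$, the exact threshold is the convergence of $\sum_j(a_j+ja_j^2)$.
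\end{abstract}
\maketitle

\section{Introduction}

\subsection{The endpoint and the high--high obstruction}
We study the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
 &\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\diver\sS(r),\\
 &\partial_tr+u\cdot\nabla r=g(r)+\mathbb L(r)[\nabla u],\\
 &\diver u=0,\qquad (u,r)|_{t=0}=(u_0,r_0),
\end{aligned}
\right.
\end{equation}
on $\R^d$, where $d\ge2$ and $\nu>0$. The internal variable $r$ may be a magnetic field, a deformation gradient or an elastic stress. The critical Besov spaces for the data are
\begin{equation}\label{eq:besov}
 \B^{d/p-1}_{p,q}\times\B^{d/p}_{p,q}.
\end{equation}

For non-resistive MHD with $q=1$, the works \cite{CMRR,LTY,LYY} give existence for finite $p$ and Hadamard well-posedness for $p\le2d$. For Oldroyd--B, see \cite{CM,DP}. Guo \cite[Theorem~1.2]{Guo} proved local Hadamard well-posedness of the general system \eqref{eq:system} for $2d\le p<\infty$ and $q=1$ by means of a compensated Piola graph. He left open a logarithmic or frequency-envelope version at $p=\infty$.

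Within the scale \eqref{eq:besov} one cannot go further. For $q>1$, ill-posedness is proved in \cite{CNY} for MHD and in \cite{LYZ} for Oldroyd--B. Ban, Guo and Guo \cite{BGG} proved magnetic norm inflation at $(p,q)=(\infty,1)$. This paper finds the boundary between the well-posed and the ill-posed cases:
\[
\begin{array}{c|c|c}
 \text{phase space}&\text{behaviour}&\text{reference}\\ \hline
 q=1,\ 2d\le p<\infty&\text{well posed}&\text{\cite{Guo}}\\
 q>1\text{ or }p=\infty&\text{ill posed in general}&\text{\cite{CNY,LYZ,BGG}}\\
 \cA^{-1}\times\cA&\text{well posed, maximal among solid spaces}&
 \text{Theorems \ref{thm:main}, \ref{thm:max}}
\end{array}
\]

For the Navier--Stokes equations alone, the endpoint theory is that of Koch and Tataru \cite{KT} in $BMO^{-1}$. Ill-posedness in $\B^{-1}_{\infty,q}$ is due to \cite{BP,Yoneda,Wang}, and the logarithmic Besov scale is treated in \cite{Cui}. A nondiffusive variable needs more than $BMO^{-1}$, because it stays bounded only as long as the flow has controlled Lipschitz constant.

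The obstruction is the interaction of high frequencies. An oscillation of frequency $2^j$ and normalized amplitude $m_j(y)$ produces a mean stress of size $m_j(y)^2$. That stress deforms the fluid at a distant point $x$ through a kernel of size $|x-y|^{-d}$. The total effect is measured by the potential
\begin{equation}\label{eq:potential}
 \sum_j\int_{\R^d}\frac{m_j(y)^2}{(2^{-j}+|x-y|)^d}\,dy.
\end{equation}
Boundedness of \eqref{eq:potential} strengthens the Carleson condition of \cite{KT}. We show that this potential and the linear sum $\sum_jm_j(x)$ are the only obstructions.

\subsection{Admissible laws and the endpoint space}
Let $\cW$ be a finite-dimensional space. A law is \emph{admissible} if the maps
\[
 \sS:\cW\to\R^{d\times d},\qquad g:\cW\to\cW,\qquad
 \mathbb L:\cW\to\mathcal L(\R^{d\times d},\cW)
\]
are smooth and $\sS(0)=0$, $g(0)=0$. This is the class of \cite[Definition~1.1]{Guo}, with the equilibrium moved to the origin. Write $M^{\rm s}$ and $M^{\rm a}$ for the symmetric and antisymmetric parts of a matrix. The three models are:
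\begin{enumerate}
\item[(M)] \emph{Non-resistive MHD}: $r=b$ with $\diver b_0=0$, and $\sS(b)=b\otimes b$, $g=0$, $\mathbb L(b)[M]=Mb$.
\item[(H)] \emph{Hookean viscoelasticity}: $r=H\in\R^{d\times d}$, and $\sS(H)=H+H^\top+HH^\top$, $g=0$, $\mathbb L(H)[M]=M(I+H)$.
\item[(O)] \emph{Oldroyd--B}: $r=\tau$ is symmetric, and $\sS(\tau)=\mu_1\tau$, $g(\tau)=-a\tau$,
\[
 \mathbb L(\tau)[M]=\mu_2M^{\rm s}-Q(\tau,M),\qquad
 Q(\tau,M)=\tau M^{\rm a}-M^{\rm a}\tau+\gamma(M^{\rm s}\tau+\tau M^{\rm s}),
\]
where $\mu_1>0$, $a,\mu_2\ge0$ and $|\gamma|\le1$.
\end{enumerate}

Let $\chi$ be smooth and radial, equal to $1$ on $\{|\xi|\le1\}$ and supported in $\{|\xi|\le4/3\}$. For $j\in\Z$ put $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. Fix any $N>2d$; all results hold for every such choice. An \emph{envelope} is a sequence $m=(m_j)_{j\in\Z}$ of nonnegative functions on $\R^d$ such that
\[
 m_j(y)\le(1+2^j|x-y|)^Nm_j(x)\qquad(x,y\in\R^d).
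\]
The least envelope above the blocks of $f$ consists of Peetre's maximal functions \cite{Peetre},
\[
 f_j^*(x)=\sup_y\,(1+2^j|x-y|)^{-N}|\Delta_jf(y)|.
\]
Let $\kappa_j(x)=(2^{-j}+|x|)^{-d}$. For any sequence of nonnegative functions, define
\[
 [m]_1=\sup_x\sum_jm_j(x),\qquad
 [m]_2^2=\sup_x\sum_j\kappa_j*m_j^2(x),\qquad
 [m]=[m]_1+[m]_2.
\]

\begin{definition}[Endpoint spaces]
Let $E$ be a Banach space. We denote by $\cA(E)$ the closure of $C_c^\infty(\R^d)\otimes E$ in the Banach space
\[
 \{f\in C_0(\R^d;E):\ \|f\|_{\cA(E)}:=[f^*]<\infty\}.
\]
We set $\cA^{-1}(E)=\{\diver G:G\in\cA(E^d)\}$, with norm $[(2^{-j}f_j^*)_j]$. Finite-dimensional targets are omitted from the notation. The phase space is
\[
 \cX=\{(u_0,r_0)\in\cA^{-1}\times\cA:\ \diver u_0=0,\ r_0\text{ is $\cW$-valued}\}.
\]
With $L^q_T=L^q(0,T)$ and $C_T=C([0,T])$, the Lagrangian velocity space is
\[
 \cZ_T=\{v\in\cA(L^2_T):\nabla v\in\cA(L^1_T)\},
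\]
equipped with the sum of the two norms.
\end{definition}

In $\cZ_T$ the time integral is taken along each particle path, before the supremum in space. We therefore do not require $\nabla u\in L^1(0,T;L^\infty)$.

\begin{definition}[Solutions]\label{def:solution}
A solution on $[0,T]$ is a pair $(u,r)\in C([0,T];\cX)$ with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item There is $v\in\cZ_T$ such that $X(t)=\Id+\int_0^tv$ is a volume-preserving diffeomorphism for every $t$, and $u=v\circ X^{-1}$.
\item System \eqref{eq:system} holds in distributions, with the transport terms in divergence form, and $\int_0^T\!\int_{|x|<\varrho}|P|=O(\varrho^d)$ as $\varrho\to\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}[Endpoint well-posedness]\label{thm:main}
Let $d\ge2$ and let the law be admissible. Every datum in $\cX$ has a maximal lifespan $T^*\in(0,\infty]$ and a unique solution on $[0,T]$ for each $T<T^*$. Moreover:
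\begin{enumerate}[label=\textup{(\roman*)}]
\item For $T<T^*$, nearby data have solutions on $[0,T]$, and the map $(u_0,r_0)\mapsto(u,r,v)$ is continuous into $C([0,T];\cX)\times\cZ_T$. For small $T$, the map $(u_0,r_0)\mapsto(v,r\circ X)$ is locally Lipschitz into $\cZ_T\times\cA(C_T)$.
\item If $T^*<\infty$, then $v\notin\cZ_{T^*}$ or $\sup_{t<T^*}\|r(t)\|_{\cA}=\infty$.
\item If the datum lies in $\B^{d/p-1}_{p,1}\times\B^{d/p}_{p,1}$ with $d<p<\infty$, then $(u,r)$ is continuous with values in this space on all of $[0,T^*)$.
\end{enumerate}
\end{theorem}

\subsection{Optimality and concrete consequences}
Let $\mathcal S_0$ be the space of functions with Fourier transform in $C_c^\infty(\R^d\setminus\{0\})$. A normed space $E$ of tempered distributions is \emph{solid} if there is $C$ such that
\[
 f\in E,\quad h\in\mathcal S_0,\quad |\Delta_jh|\le f_j^*\ \text{ for all }j
 \qquad\Longrightarrow\qquad h\in E,\quad\|h\|_E\le C\|f\|_E.
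\]
Such a norm depends on the size and location of the blocks, and not on their phases. The Besov spaces with $1\le p,q\le\infty$ are solid, as are $\cA$ and $\cA^{-1}$. A pair $(E_u,E_r)$ is \emph{critical} if the dilations $(u_0,r_0)\mapsto(2^ku_0(2^k\cdot),r_0(2^k\cdot))$, $k\in\Z$, are uniformly bounded on $E_u\times E_r$.

We say that the \emph{rest state is stable} in $E_u\times E_r$ if there is $T>0$ such that, for every sequence of data in $\mathcal S_0$ tending to zero in $E_u\times E_r$,
\begin{equation}\label{eq:stable}
 \sup_{t<\min(T,T_n^*)}\bigl(\|\nabla X_n(t)-I\|_{L^\infty}+\|r_n(t)\|_{L^\infty}\bigr)\longrightarrow0.
\end{equation}
This is a weak form of continuity at the zero datum. It follows from any well-posedness theory that controls $r$ in $L^\infty$ and $\nabla u$ in $L^1_tL^\infty_x$, such as that of \cite{Guo}.

\begin{theorem}[Maximality]\label{thm:max}
The pair $(\cA^{-1},\cA)$ is critical and solid, and the rest state is stable in it. Conversely, let $(E_u,E_r)$ be a critical pair of solid spaces in which the rest state is stable.
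\begin{enumerate}[label=\textup{(\roman*)}]
\item For every admissible law, $[(2^{-j}f_j^*)_j]\le C\|f\|_{E_u}$ for all $f\in E_u$.
\item For each of the models \textup{(M)}, \textup{(H)}, \textup{(O)}, also $[f^*]\le C\|f\|_{E_r}$ for all $f\in E_r$.
\end{enumerate}
\end{theorem}

The next criterion does not assume scale invariance. Let $m$ be an envelope with $\sum_j\|m_j\|_{L^2}^2<\infty$. Denote by $\mathfrak D(m)$ the set of data in $\dot H^{-1}\times L^2$ with $\diver u_0=0$ and
\[
 |\Delta_ju_0|\le2^jm_j,\qquad|\Delta_jr_0|\le m_j\qquad(j\in\Z).
\]
Put $[m]_{\rm ess}=\lim_{J\to\infty}[(m_j\mathbf 1_{j\ge J})_j]\in[0,\infty]$.

\begin{theorem}[Exact envelope criterion]\label{thm:envelope}
Let the law be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $[m]_{\rm ess}=0$, then $\mathfrak D(m)$ is relatively compact in $\cX$. The corresponding solutions have a common lifespan, and $\|\nabla X(t)-I\|_{L^\infty}\to0$ as $t\to0$, uniformly over $\mathfrak D(m)$.
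\item If $[m]_{\rm ess}>0$, there are data $(u_0^n,0)\in\mathfrak D(m)$ with $u_0^n\in\mathcal S_0$, and times $t_n\to0$, such that
\begin{equation}\label{eq:instant}
 \liminf_{n\to\infty}\|\nabla X_n(t_n)-I\|_{L^\infty}>0.
\end{equation}
If $[m]_{\rm ess}=\infty$, one can take $(u_0^n,0)\in\mathfrak D(\epsilon_nm)$ with $\epsilon_n\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Besov and logarithmic classes]\label{cor:classes}
Let the law be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $1\le p<\infty$, Theorem~\ref{thm:main} applies to all data with
\[
 u_0\in\B^{-1}_{\infty,1}\cap\B^{d/p-1}_{p,\infty},\qquad
 r_0\in\B^0_{\infty,1}\cap\B^{d/p}_{p,\infty},\qquad\diver u_0=0.
\]
\item Let $(a_j)_{j\ge1}$ be nonnegative. Consider the data in $\dot H^{-1}\times L^2$ with $\diver u_0=0$ and
$2^{-j}\|\Delta_ju_0\|_{L^\infty}+\|\Delta_jr_0\|_{L^\infty}\le a_j$ for $j\ge1$. If
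\begin{equation}\label{eq:series}
 \sum_{j\ge1}(a_j+ja_j^2)<\infty,
\end{equation}
they all belong to $\cX$. Otherwise \eqref{eq:instant} holds for a sequence of such data that tends to zero in $\dot H^{-1}\times L^2$ and has bounds $\epsilon_na_j$ with $\epsilon_n\to0$.
\item Condition \eqref{eq:series} holds throughout the logarithmic Besov class $(j^\alpha a_j)\in\ell^q$ exactly when
\[
 \alpha\ge\tfrac12\quad(1\le q<2),\qquad\qquad
 \alpha>1-\tfrac1q\quad(2\le q\le\infty).
\]
\end{enumerate}
\end{corollary}

Part (i) includes $\B^{d/p_1-1}_{p_1,1}\times\B^{d/p_2}_{p_2,1}$ for all finite $p_1,p_2$. The space $\cX$ is not contained in $\B^{-1}_{\infty,1}\times\B^0_{\infty,1}$; see Remark~\ref{rem:example}.

\subsection{Main ingredients and plan of the proof}
There are four ingredients.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{The algebra.} The potential \eqref{eq:potential} controls the low-frequency output of high--high interactions, and it also controls the potential of that output. Hence $\cA(E)$ is stable under products, smooth maps and composition with the flow.
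\item \emph{The pressure.} We solve for the pressure together with an antisymmetric stress. In Lagrangian variables this is a Neumann series in the algebra.
\item \emph{The constraint.} During the iteration, the velocity that solves the heat equation is distinct from the one that moves the coordinates. At the fixed point they agree. No product at negative regularity is formed, so the Piola graph of \cite{Guo} is not needed.
\item \emph{The lower bounds.} We fill an envelope with wave packets carrying random signs. The averaged quadratic response of the flow reproduces \eqref{eq:potential}, and the well-posedness estimates control the remainder.
\end{enumerate}

Several tools come from earlier work. The Lagrangian contraction scheme and the two ways of writing the divergence follow Danchin and Mucha \cite{DM}. Singular integrals conjugated by the flow are the basis of Constantin's Lagrangian--Eulerian method \cite{Con,ConLa}. We use Meyer's telescoping formula \cite{Meyer}, almost-diagonal estimates of Frazier--Jawerth type \cite{FJ}, and affine approximation in the spirit of Dorronsoro \cite{Dor}. Deducing discontinuity from the second iterate, with an auxiliary norm controlling the rest, goes back to \cite{BT,BP}. The fact that high--high velocity interactions stretch a nondiffusive field at many lower scales is the mechanism of \cite{BGG}.

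Sections~\ref{sec:algebra} and~\ref{sec:change} develop the calculus in $\cA(E)$. Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. Section~\ref{sec:packets} contains the lower bounds, and Section~\ref{sec:applications} deduces the remaining statements.

\section{Functional setting and the endpoint algebra}\label{sec:algebra}

We take $\nu=1$. The rescaling of time that achieves this multiplies $\sS$ and $g$ by positive constants, which affects none of the arguments. Our conventions are $(\nabla v)_{ik}=\partial_kv_i$ and $(\diver\Sigma)_i=\partial_k\Sigma_{ik}$. The Leray projector is $\PP$, and $\QQ=I-\PP$. Constants may depend on $d$, $N$ and the law, but not on $T$.

Put $\omega_j^M(x)=2^{jd}(1+2^j|x|)^{-M}$. We have
\begin{equation}\label{eq:kappa}
 \sum_{k\le j}\omega_k^M\lesssim\kappa_j\quad(M>d),\qquad
 \kappa_j(x-y)\le(1+2^j|y|)^d\kappa_j(x),\qquad
 \kappa_k\le\kappa_j\quad(k\le j).
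\end{equation}
Let $K_j$ be kernels, possibly operator-valued, with $|K_j|\le C_M\omega_j^M$ for all $M$. For every envelope $m$,
\begin{equation}\label{eq:kernel}
 |K_j|*m_j\lesssim m_j,\qquad
 \sup_y\,(1+2^j|x-y|)^{-N}|K_j*h(y)|\lesssim\omega_j^N*|h|(x).
\end{equation}
In particular $|\nabla\Delta_jf|\lesssim2^jf_j^*$ and $\|f_j^*\|_{L^p}\lesssim\|\Delta_jf\|_{L^p}$ for $1\le p\le\infty$. For $f\in C_0$ we have $f=\sum_j\Delta_jf$ uniformly, so $\|f\|_{L^\infty}\le[f^*]_1$.

Every envelope satisfies
\begin{equation}\label{eq:smear}
 [\widetilde m]\lesssim[m],\qquad\text{where }\ \widetilde m_k=\sum_j2^{-|j-k|}m_j.
\end{equation}
This is clear for $[\cdot]_1$. For $[\cdot]_2$, use $\widetilde m_k^2\lesssim\sum_j2^{-|j-k|}m_j^2$. If $k\le j$, then $\kappa_k\le\kappa_j$. If $k>j$, splitting the integral at distance $2^{-j}$ gives
\[
 \kappa_k*m_j^2\lesssim\kappa_j*m_j^2+(k-j)m_j^2.
\]
Since $\sum_jm_j^2\le[m]_1^2$, \eqref{eq:smear} follows.

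Bounded linear maps $E\to E'$ act on $\cA(E)$ with the same bound. We use this for the inclusion $C_T\to L^1_T$, of norm $T$, and for integration $L^1_T\to C_T$, of norm $1$. By density, $\cA(C_T)\subset C([0,T];\cA)$, and
\begin{equation}\label{eq:abs-cont}
 \|f\mathbf 1_I\|_{\cA(L^q_T)}\to0\quad\text{as }|I|\to0,
 \qquad f\in\cA(L^q_T),\quad q<\infty,
\end{equation}
where $I$ is a time interval. Finally, set
\[
 \cD[\Sigma](t)=\int_0^te^{(t-s)\Delta}\diver\Sigma(s)\,ds.
\]

\begin{lemma}[Embeddings and linear estimates]\label{lem:linear}
Let $2\le p<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have
\[
 [f^*]_1\le\sum_j\|\Delta_jf\|_{L^\infty},\qquad
 [f^*]_2^2\le C_p\sum_j2^{2jd/p}\|\Delta_jf\|_{L^p}^2.
\]
Hence $\B^{d/p}_{p,1}(\R^d;E)\hookrightarrow\cA(E)$, and compactly supported Lipschitz functions belong to $\cA(E)$.
\item Fourier multipliers that are homogeneous of degree zero and smooth away from the origin are bounded on $\cA(E)$. Moreover $\|f\|_{\cA^{-1}(E)}\simeq\|\nabla\Delta^{-1}f\|_{\cA(E)}$.
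\item The function $v=e^{t\Delta}u_0+\cD[\Sigma]$ satisfies
\[
 \|v\|_{\cA^{-1}(C_T)}+\|v\|_{\cZ_T}\lesssim\|u_0\|_{\cA^{-1}}+\|\Sigma\|_{\cA(L^1_T)}.
\]
\end{enumerate}
Parts \textup{(ii)} and \textup{(iii)} also hold with $\B^{d/p}_{p,1}$ and $\B^{d/p-1}_{p,1}$ in place of $\cA$ and $\cA^{-1}$.
\end{lemma}

\begin{proof}
The norm of $\kappa_j$ in $L^{(p/2)'}$ is $C_p2^{2jd/p}$, so H\"older's inequality gives the bound for $[f^*]_2$. Test functions are dense in $\B^{d/p}_{p,1}(\R^d;E)$, which gives the embedding. Compactly supported Lipschitz functions lie in $\B^{1/2}_{2d,1}$.

The inequalities in (ii) follow from \eqref{eq:kernel}. For (iii), the kernel of $e^{t\Delta}$ localized to $|\xi|\simeq2^j$ is bounded by $C_Me^{-c4^jt}\omega_j^M$; see \cite[Lemma~2.4]{BCD} and its proof. Young's inequality in time and \eqref{eq:kernel} give
\[
 \|\Delta_jv(\cdot,x)\|_{L^q_T}\lesssim4^{-j/q}\bigl((u_0)_j^*(x)+2^j\Sigma_j^*(x)\bigr).
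\]
Take $q=\infty,2,1$. The same kernel bounds give the Besov estimates. In particular these operators map test functions into $\B^{d/p}_{p,1}$, so they preserve the closure that defines $\cA(E)$.
\end{proof}

For nonnegative functions $\rho_j$, write $\langle\rho\rangle=\sup_x\sum_j\kappa_j*\rho_j(x)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 \langle(m_jn_j)_j\rangle\le[m]_2[n]_2.
\end{equation}

\begin{lemma}[Synthesis with quadratic errors]\label{lem:synthesis}
Let $m$ be an envelope and let $\ell\ge1$ be an integer. Suppose that $f=\sum_jf_j$ converges uniformly, where $f_j\in C^1(\R^d;E)$ and
\[
 |f_j|+2^{-j}|\nabla f_j|\le m_j,\qquad|S_{j-\ell}f_j|\le\rho_j.
\]
Then $[f^*]\le C_\ell([m]+\langle\rho\rangle)$.
\end{lemma}

\begin{proof}
For $k\ge j-\ell-1$, the cancellation of the kernel of $\Delta_k$ gives $(f_j)_k^*\le C_\ell2^{-|j-k|}m_j$. For smaller $k$ we have $\Delta_kf_j=\Delta_kS_{j-\ell}f_j$. By \eqref{eq:kernel},
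\[
 f_k^*\le C_\ell(\widetilde m_k+n_k),\qquad
 n_k=\omega_k^N*\mu_k,\qquad\mu_k=\sum_{j>k}\rho_j.
\]
In view of \eqref{eq:smear}, it remains to bound $[n]$. For $M>d$, \eqref{eq:kappa} gives
\begin{equation}\label{eq:mu}
 \sum_k\omega_k^M*\mu_k\lesssim\sum_j\kappa_j*\rho_j\le\langle\rho\rangle.
\end{equation}
Thus $[n]_1\lesssim\langle\rho\rangle$. Since $N-d>d$, \eqref{eq:kappa} also gives
\[
 \int\kappa_k(x-y)\,\omega_k^N(y-z)\,\omega_k^N(y-z')\,dy
 \lesssim\kappa_k(x-z)\,\omega_k^{N-d}(z-z').
\]
Expand the square in $n_k^2$. Then use $\kappa_k\le\kappa_j$ and \eqref{eq:mu} to obtain
\[
 \sum_k\kappa_k*n_k^2(x)
 \lesssim\sum_j\int\rho_j(z)\sum_{k<j}\kappa_k(x-z)\,(\omega_k^{N-d}*\mu_k)(z)\,dz
 \lesssim\langle\rho\rangle^2.\qedhere
\]
\end{proof}

\begin{proposition}[Products and smooth maps]\label{prop:algebra}
Every bounded bilinear map $E_1\times E_2\to E_3$ induces a bounded map $\cA(E_1)\times\cA(E_2)\to\cA(E_3)$.

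Let $\Phi:E\to E'$ be $C^3$, with $\Phi(0)=0$ and with derivatives up to order three bounded on bounded sets. Then $f\mapsto\Phi(f)$ maps $\cA(E)$ into $\cA(E')$ and is Lipschitz on bounded sets. The constants depend on $E,E'$ only through the bounds on the derivatives of $\Phi$.
\end{proposition}

\begin{proof}
First let $\Phi$ be $C^2$ with the corresponding bounds. Let $f\in C_0$ and $m=f^*$, with $[m]\le K$. Then $|S_jf|\le K$, and $\Phi(f)=\sum_jf_j$ with
\[
 f_j=\Phi(S_{j+1}f)-\Phi(S_jf)=\Lambda_j\Delta_jf,\qquad
 \Lambda_j=\int_0^1\Phi'(S_jf+\theta\Delta_jf)\,d\theta.
\]
The sequence $n_j=\sum_{l\le j}2^{l-j}m_l$ is an envelope, and $n_j\le\min(K,\widetilde m_j)$. We have $|\Lambda_j|\le C_K$ and $|\nabla\Lambda_j|\le C_K2^jn_j$. Hence $|f_j|+2^{-j}|\nabla f_j|\le C_Km_j$. Since $S_{j-1}\Delta_jf=0$,
\[
 |S_{j-1}f_j(x)|=\bigl|S_{j-1}\bigl((\Lambda_j-\Lambda_j(x))\Delta_jf\bigr)(x)\bigr|
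 \le C_Kn_j(x)m_j(x).
\]
Lemma~\ref{lem:synthesis}, \eqref{eq:smear} and \eqref{eq:CS} give $[\Phi(f)^*]\le C_K[f^*]$.

Applied to a bilinear map on $E_1\times E_2$, this gives the product estimate by homogeneity. For $\Phi\in C^3$, write
\[
 \Phi(f)-\Phi(h)=\Phi'(0)(f-h)+\Bigl(\int_0^1\Phi'(h+\theta(f-h))\,d\theta-\Phi'(0)\Bigr)(f-h).
\]
The two estimates already proved then give the Lipschitz bound. Finally, $\Phi$ maps test functions to compactly supported Lipschitz functions. By continuity it maps $\cA(E)$ into $\cA(E')$.
\end{proof}

\section{Changes of variables and the Lagrangian pressure}\label{sec:change}

\begin{lemma}[Composition]\label{lem:composition}
Let $X=\Id+Y$ be a volume-preserving $C^1$ diffeomorphism with $Y$ bounded. Suppose that $\|\nabla Y\|_{\cA}$ and the Lipschitz constants of $X$ and $X^{-1}$ are at most $L$. Then
\[
 \|f\circ X^{\pm1}\|_{\cA(E)}\le C_L\|f\|_{\cA(E)}.
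\]
If $X_n\to X$ uniformly, with the same $L$, and $f_n\to f$ in $\cA(E)$, then $f_n\circ X_n^{\pm1}\to f\circ X^{\pm1}$ in $\cA(E)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $L$. We first show that for $Z=X^{\pm1}$ there is a sequence $\beta$ with $[\beta]_2\lesssim1$ and the following property. For all $j$ and $y$ there is a matrix $B$ with $|B|+|B^{-1}|\lesssim1$ and
\begin{equation}\label{eq:flat}
 \int\omega_j^M(h)\,2^j|Z(y+h)-Z(y)-Bh|\,dh\lesssim\beta_j(y),\qquad M=N+d+3.
\end{equation}

Let $Z=X$, $a=(\nabla Y)^*$ and $B=I+S_j\nabla Y(y)$. Apply Taylor's formula to $\Delta_lY$ for $l<j$, and the bound $|\Delta_lY|\lesssim2^{-l}a_l$ for $l\ge j$. This gives
\[
 2^j|X(y+h)-X(y)-Bh|\lesssim(1+2^j|h|)^{N+2}\,\widetilde a_j(y)+\sum_{l\ge j}2^{j-l}a_l(y+h).
\]
So \eqref{eq:flat} holds with $\beta_j=\widetilde a_j+\sum_{l\ge j}2^{j-l}\omega_j^M*a_l$. For $l\ge j$, Jensen's inequality and \eqref{eq:kappa} give $\kappa_j*(\omega_j^M*a_l)^2\lesssim\kappa_l*a_l^2$. Together with \eqref{eq:smear}, this shows $[\beta]_2\lesssim1$.

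The matrix $B$ is bounded, but it may be nearly singular. Suppose that $|Be|<1/(2L)$ for a unit vector $e$. Then $|X(y+h)-X(y)-Bh|\ge|h|/(4L)$ whenever $2^jh$ lies in a ball of radius $c_L$ around $e$. Hence $\beta_j(y)\gtrsim1$, and \eqref{eq:flat} holds with $B$ replaced by $I$. This proves the claim for $X$.

For the inverse, put $x=X(y)$ and $h'=X(y+h)-X(y)$. Then $|h'|\simeq|h|$, $dh'=dh$, and
\[
 X^{-1}(x+h')-X^{-1}(x)-B^{-1}h'=-B^{-1}(h'-Bh).
\]
Thus \eqref{eq:flat} holds for $X^{-1}$ with the sequence $\beta_j\circ X^{-1}$. Composition with $X^{\pm1}$ changes $[\cdot]_1$ and $[\cdot]_2$ by at most a constant factor, so the claim follows.

Now put $f_j=(\Delta_jf)\circ Z$. Then $|f_j|+2^{-j}|\nabla f_j|\lesssim f_j^*\circ Z$, and the right side is comparable to an envelope. The function $h\mapsto\Delta_jf(Z(y)+Bh)$ has spectrum in $\{|\xi|\ge2^j/|B^{-1}|\}$. It is therefore annihilated by $S_{j-\ell}$ for some $\ell=\ell(L)$. Subtract it from $f_j(y+h)$, and use the mean value theorem and \eqref{eq:flat}. We get
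\[
 |S_{j-\ell}f_j(y)|\lesssim f_j^*(Z(y))\,\beta_j(y).
\]
Lemma~\ref{lem:synthesis} and \eqref{eq:CS} prove the norm bound. Test functions are mapped to compactly supported Lipschitz functions, so $\cA(E)$ is preserved.

For the convergence statement, the uniform bound reduces matters to a fixed test function $f$. The functions $f\circ X_n^{\pm1}$ are then uniformly Lipschitz, have a common compact support and converge uniformly. They converge in $\B^{1/2}_{2d,1}$ by interpolation, and hence in $\cA(E)$.
\end{proof}

To any $w\in\cZ_T$ we associate
\begin{equation}\label{eq:flow}
 Y=\int_0^tw\,ds,\qquad X=\Id+Y,\qquad F=\nabla X,\qquad A=(\operatorname{cof}F)^\top.
\end{equation}
Then $F-I$ and $A-I$ belong to $\cA(C_T)$. The Piola identity $\partial_iA_{ik}=0$ holds for every $C^1$ map, and it gives
\begin{equation}\label{eq:two-forms}
 \diver(Aw)=\tr(\nabla w\,A)=\partial_t\det F.
\end{equation}
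If this quantity vanishes, then $\det F=1$ and $A=F^{-1}$. In that case $X(t)$ is a proper local diffeomorphism, hence a diffeomorphism, and Lemma~\ref{lem:composition} applies to it uniformly in $t$.

\begin{lemma}[Transformation of conservation laws]\label{lem:transform}
Assume that $\det F=1$, and put $\widetilde u=w\circ X^{-1}$. Then $\diver\widetilde u=0$. Let $f\in L^2_{\rm loc}$ and $e\in L^1_{\rm loc}$ be scalar, and let $c\in L^1_{\rm loc}$ be a vector field on $(0,T)\times\R^d$. Then
\[
 \partial_tf+\diver(f\widetilde u)=\diver c+e
 \quad\Longleftrightarrow\quad
 \partial_t(f\circ X)=\diver\bigl(A(c\circ X)\bigr)+e\circ X.
\]
\end{lemma}

\begin{proof}
By mollification, both equations may be tested against continuous compactly supported functions whose gradient is continuous and whose time derivative is in $L^2$. For $\zeta\in C_c^\infty$, the function $\zeta\circ X$ is of this kind, and
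\[
 \nabla(\zeta\circ X)=F^\top(\nabla\zeta)\circ X,\qquad
 \partial_t(\zeta\circ X)=(\partial_t\zeta+\widetilde u\cdot\nabla\zeta)\circ X.
\]
A change of variables proves the implication from right to left. With $f=e=0$ and $c=\widetilde u$, that implication gives $\diver\widetilde u=0$. With $f=\zeta\circ X^{-1}$ and $c=0$, it gives
\[
 (\partial_t+\widetilde u\cdot\nabla)(\zeta\circ X^{-1})=(\partial_t\zeta)\circ X^{-1}.
\]
So $\zeta\circ X^{-1}$ is also an admissible test function, and the converse follows.
\end{proof}

Applied row by row, the lemma shows that
\begin{equation}\label{eq:negative}
 v=\diver G\quad\Longleftrightarrow\quad v\circ X^{-1}=\diver\bigl((GF^\top)\circ X^{-1}\bigr).
\end{equation}

We next construct the pressure. For a matrix field $\Sigma$ with $c=\diver\Sigma$, define
\[
 (\cH\Sigma)_{ik}=\Delta^{-1}(\delta_{ik}\diver c+\partial_kc_i-\partial_ic_k).
\]
This is a multiplier of order zero. Its values are sums of a scalar matrix and an antisymmetric matrix. It satisfies
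\begin{equation}\label{eq:hodge}
 \diver\cH\Sigma=\diver\Sigma,\qquad
 \nabla\bigl(\tfrac1d\tr\cH\Sigma\bigr)=\QQ\diver\Sigma,\qquad
 \cH(\pi I)=\pi I
\end{equation}
for scalar $\pi$.

\begin{lemma}[Pressure operator]\label{lem:pressure}
Let $\|A-I\|_{\cA(C_T)}$ be sufficiently small, and let $f\in\cA(L^1_T)$ be a matrix field. The equation
\begin{equation}\label{eq:Theta}
 \Theta+\cH[\Theta(A^\top-I)]=\cH[fA^\top]
\end{equation}
has a unique solution $\Theta\in\cA(L^1_T)$. The function $\Pi_A[f]=\frac1d\tr\Theta$ is linear in $f$, and
\[
 \|\Pi_A[f]\|\lesssim\|f\|,\qquad
 \|\Pi_{A_1}[f]-\Pi_{A_2}[f]\|\lesssim\|A_1-A_2\|_{\cA(C_T)}\|f\|,
\]
with norms in $\cA(L^1_T)$. If $A$ is given by \eqref{eq:flow} and $\det F=1$, then
\begin{equation}\label{eq:poisson}
 \Delta\bigl(\Pi_A[f]\circ X^{-1}\bigr)=\diver\diver(f\circ X^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear} and Proposition~\ref{prop:algebra} allow us to solve \eqref{eq:Theta} by a Neumann series, which gives both estimates. By the equation, $\Theta=\Pi_A[f]I+\Omega$ with $\Omega$ antisymmetric. Taking the divergence of \eqref{eq:Theta} gives $\diver((f-\Theta)A^\top)=0$. Lemma~\ref{lem:transform} turns this into $\diver((f-\Theta)\circ X^{-1})=0$. A second divergence removes $\Omega\circ X^{-1}$ and proves \eqref{eq:poisson}.
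\end{proof}

\section{Lagrangian construction and stability}\label{sec:construction}

\subsection{The contraction}
Fix $K\ge1$ and a datum in $\cX$ with $\|r_0\|_{\cA}\le K$. Let $\eta$ be small depending on $K$, let $T\le\eta$, and put
\[
 \mathbb B_\eta=\{(v,w)\in\cZ_T^2:\ \|v\|_{\cZ_T}\le\eta,\ \|w\|_{\cZ_T}\le\eta\}.
\]
For $(v,w)\in\mathbb B_\eta$, define $A$ from $w$ by \eqref{eq:flow}. Then define $R$, $\Pi$ and $\Sigma$ by
\begin{align}
 R&=r_0+\int_0^t\bigl(g(R)+\mathbb L(R)[\nabla w\,A]\bigr)\,ds,\label{eq:R}\\
 \Pi&=\Pi_A[\sS(R)-v\otimes w],\label{eq:Pi}\\
 \Sigma&=\nabla v\,(AA^\top-I)+(\sS(R)-\Pi I)A^\top.\label{eq:Sigma}
\end{align}
Finally set $\Xi(v,w)=(v',w')$, where
\begin{equation}\label{eq:map}
 v'=e^{t\Delta}u_0+\cD[\Sigma],\qquad w'=\PP v'+\QQ\bigl((I-A)w\bigr).
\end{equation}

\begin{proposition}[Fixed point]\label{prop:fixed}
There are $\eta_K,c_K\in(0,1)$ with the following property. If $0<\eta\le\eta_K$ and
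\begin{equation}\label{eq:small}
 T+\|e^{t\Delta}u_0\|_{\cZ_T}\le c_K\eta,
\end{equation}
then $\Xi$ is a contraction of $\mathbb B_\eta$. The fixed points for two such data satisfy
\begin{equation}\label{eq:lipschitz}
\begin{aligned}
 \|v_1-v_2\|_{\cZ_T}&\le C_K\bigl(\|e^{t\Delta}(u_{0,1}-u_{0,2})\|_{\cZ_T}+T\|r_{0,1}-r_{0,2}\|_{\cA}\bigr),\\
 \|v_1-v_2\|_{\cA^{-1}(C_T)}+\|R_1-R_2\|_{\cA(C_T)}&\le C_K\bigl(\|u_{0,1}-u_{0,2}\|_{\cA^{-1}}+\|r_{0,1}-r_{0,2}\|_{\cA}\bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:algebra} to smooth superposition maps on $C_T$, and to the products $C_T\times L^q_T\to L^q_T$ and $L^2_T\times L^2_T\to L^1_T$. First, $w\mapsto A-I$ is Lipschitz into $\cA(C_T)$ and vanishes at $w=0$.

On the ball $\|R-r_0\|_{\cA(C_T)}\le1$, the integral in \eqref{eq:R} has norm and Lipschitz constant in $R$ at most $C_K(T+\eta)$. So \eqref{eq:R} has a unique solution in this ball. The solution is Lipschitz in $(r_0,w)$ with constant $C_K$.

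In $\cA(L^1_T)$ the term $\sS(R)$ gains a factor $T$. The terms $v\otimes w$ and $\nabla v(AA^\top-I)$ are at least quadratic. By Lemma~\ref{lem:pressure},
\[
 \|\Pi\|_{\cA(L^1_T)}+\|\Sigma\|_{\cA(L^1_T)}\le C_K(T+\eta^2).
\]
For the same reasons $\Pi$ and $\Sigma$ have Lipschitz constant $C_K(T+\eta)$ in $(v,w)$, and $C_KT$ in $r_0$.

The field $\QQ((I-A)w)$ is estimated in $\cA(L^2_T)$ as it stands. For its gradient we use the Piola identity:
\[
 \nabla\QQ\bigl((I-A)w\bigr)=\nabla^2\Delta^{-1}\tr\bigl(\nabla w\,(I-A)\bigr).
\]
So in $\cZ_T$ this field has norm $O(\eta^2)$ and Lipschitz constant $O(\eta)$.

By Lemma~\ref{lem:linear}, $\Xi(v,w)$ has norm at most $C\|e^{t\Delta}u_0\|_{\cZ_T}+C_K(T+\eta^2)$, and $\Xi$ has Lipschitz constant at most $C_K(T+\eta)$. Choose $\eta_K$ and $c_K$ small. The dependence of $\Xi$ on the data recorded above gives \eqref{eq:lipschitz}.
\end{proof}

By \eqref{eq:abs-cont}, condition \eqref{eq:small} holds for small $T$. It holds uniformly on a neighbourhood of any compact set of data.

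\subsection{Recovery of incompressibility}
\begin{proposition}[Fixed points and solutions]\label{prop:equiv}
Every fixed point $(v,w)\in\mathbb B_\eta$ of $\Xi$ satisfies $v=w$, and $(v\circ X^{-1},R\circ X^{-1})$ is a solution with datum $(u_0,r_0)$. Conversely, if a solution with this datum has $\|v\|_{\cZ_T}\le\eta$, then $(v,v)$ is a fixed point and $r\circ X=R$.
\end{proposition}

\begin{proof}
At a fixed point, the second equation in \eqref{eq:map} gives
\[
 \PP w=\PP v,\qquad\QQ(Aw)=0.
\]
Thus $\det F=1$ by \eqref{eq:two-forms}. Let $u,\widetilde u,r,P$ be the compositions of $v,w,R,\Pi$ with $X^{-1}$. We have $v\in\cA^{-1}(C_T)$ and $R\in\cA(C_T)$. By \eqref{eq:negative} and Lemma~\ref{lem:composition}, $(u,r)$ belongs to $C([0,T];\cA^{-1}\times\cA)$ and has initial value $(u_0,r_0)$.

The first equation in \eqref{eq:map} says that
\[
 \partial_tv=\diver\bigl((\nabla v\,A+\sS(R)-\Pi I)A^\top\bigr).
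\]
Lemma~\ref{lem:transform} and \eqref{eq:poisson} give
\[
 \partial_tu+\diver(u\otimes\widetilde u)-\Delta u+\nabla P=\diver\sS(r),\qquad
 \Delta P=\diver\diver\bigl(\sS(r)-u\otimes\widetilde u\bigr).
\]
Hence $\diver u\in C([0,T];\mathcal S')$ solves the heat equation with zero datum, and it vanishes. By Lemma~\ref{lem:transform} again, $\QQ(Av)=0$. Therefore
\[
 v-w=\QQ(v-w)=\QQ\bigl((I-A)(v-w)\bigr).
\]
Since $A-I$ is small, $v=w$. Equation \eqref{eq:R} and Lemma~\ref{lem:transform} give the equation for $r$. The growth condition on $P$ holds because $\Pi\in C_0(\R^d;L^1_T)$ and $Y$ is bounded.

Conversely, take a solution and form $R,\Pi,\Sigma$ from $(v,v)$. By Lemma~\ref{lem:transform}, $r\circ X$ solves the ordinary differential equation \eqref{eq:R} at almost every point of $\R^d$. Its coefficients are integrable in time, so $r\circ X=R$.

By \eqref{eq:poisson} and the momentum equation, $h=P-\Pi\circ X^{-1}$ is harmonic in space. The growth condition gives
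\[
 \int_0^T|\nabla h(t,x)|\,dt\lesssim\varrho^{-d-1}\int_0^T\!\!\int_{|y-x|<\varrho}|h|\longrightarrow0\qquad(\varrho\to\infty).
\]
So $\nabla h=0$, and Lemma~\ref{lem:transform} yields $\partial_tv-\Delta v=\diver\Sigma$. By \eqref{eq:negative}, $v$ is continuous in $\mathcal S'$ with $v(0)=u_0$. This gives the first equation in \eqref{eq:map}. The second holds because $\diver(Av)=0$.
\end{proof}

\subsection{Uniqueness and continuous dependence}
We now prove Theorem~\ref{thm:main}. Propositions~\ref{prop:fixed} and~\ref{prop:equiv} give local existence. With \eqref{eq:abs-cont}, they also give uniqueness on a short interval.

The restriction of a solution to $[t_0,T]$ is a solution with Lagrangian velocity $v\circ X(t_0)^{-1}$. This velocity lies in the required space by Lemma~\ref{lem:composition} and the chain rule. For the same reason, solutions on adjacent intervals can be joined. Uniqueness therefore propagates in time, and there is a maximal solution.

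Let $T<T^*$. The trajectory over $[0,T]$ is compact in $\cX$, so Proposition~\ref{prop:fixed} applies with a single time step on a neighbourhood of it. On each step, \eqref{eq:lipschitz} gives Lipschitz dependence of the Lagrangian variables. By \eqref{eq:negative} and Lemma~\ref{lem:composition}, convergent data and convergent times $t_n\to t$ give $(u_n,r_n)(t_n)\to(u,r)(t)$ in $\cX$. This is uniform convergence in time. Finitely many steps prove (i).

\subsection{Continuation and persistence of Besov regularity}
Suppose that $T^*<\infty$, $v\in\cZ_{T^*}$ and $\sup_t\|r(t)\|_{\cA}\le K$. Lemma~\ref{lem:composition} applies to all $X(t)$, $t\le T^*$, with a single constant. By \eqref{eq:abs-cont}, for $t_0$ close to $T^*$ the restarted velocity $\bar v=v\circ X(t_0)^{-1}$ has norm at most $\eta_K$ on $[t_0,T^*]$.

By Proposition~\ref{prop:equiv}, $(\bar v,\bar v)$ is a fixed point on $[t_0,T]$ for every $T<T^*$, and hence on $[t_0,T^*]$. The solution therefore extends to $T^*$ and can be restarted there. This contradiction proves (ii).

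For (iii), put $s=d/p\in(0,1)$ and $\mathcal B(E)=\B^s_{p,1}(\R^d;E)$. The norm of this space is equivalent to
\[
 \int\|f(\cdot+h)-f\|_{L^p}\,|h|^{-d-s}\,dh.
\]
This expression is lower semicontinuous under uniform convergence. It also shows that
\[
 \|f_1f_2\|_{\mathcal B}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{\mathcal B}+\|f_2\|_{L^\infty}\|f_1\|_{\mathcal B},\qquad
 \|\Phi(f)\|_{\mathcal B}\le C(\|f\|_{L^\infty})\|f\|_{\mathcal B}.
\]

Let $\mathsf n(v,w)$ be the norm of $\cZ_T^2$ with $\mathcal B$ in place of $\cA$, and let $\mathsf n_0$ be the Besov norm of the datum. Take $\eta$ small depending on $K$ and $p$. Apply the last two inequalities to the iterations that define $R$ and $\Theta$, and pass to the limit. On $\mathbb B_\eta$ we obtain
\[
 \|R\|_{\mathcal B(C_T)}\le C_{K,p}\bigl(\mathsf n_0+\mathsf n(v,w)\bigr),\qquad
 \|\Sigma\|_{\mathcal B(L^1_T)}+\mathsf n(v',w')\le C_{K,p}\bigl(\mathsf n_0+\eta\,\mathsf n(v,w)\bigr).
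\]
The iterates of $\Xi$ starting from zero are thus bounded in $\mathsf n$, and the fixed point has finite norm.

It follows that $R$, $F-I$ and $\nabla\Delta^{-1}v$ lie in $\mathcal B(C_T)\subset C([0,T];\B^s_{p,1})$. Composition with $X(t)^{-1}$ is bounded on $\B^s_{p,1}$, by interpolation between $L^p$ and $\dot W^{1,p}$. It is strongly continuous in $t$ by density. So \eqref{eq:negative} gives (iii) on one time step. As before, finitely many steps cover any $[0,T]\subset[0,T^*)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}[Comparison with the Besov solutions]
Let $2d\le p<\infty$ and $s=d/p$. By \cite[Lemma~5.1]{Guo}, the solution constructed there has $v\in L^1(0,T;\B^{s+1}_{p,1})\cap W^{1,1}(0,T;\B^{s-1}_{p,1})$. Interpolation on each block, Minkowski's inequality and Lemma~\ref{lem:linear}(i) give $v\in\cZ_T$. That solution therefore coincides with the one of Theorem~\ref{thm:main}.
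\end{remark}

\section{Wave packets and lower bounds for the deformation}\label{sec:packets}

All the negative results follow from one statement.

\begin{proposition}[Envelopes produce deformation]\label{prop:lower}
For each admissible law there are $\delta_0,T_0>0$ with the following properties. Data with $\|u_0\|_{\cA^{-1}},\|r_0\|_{\cA}\le\delta_0$ have solutions on $[0,T_0]$. Let $0<\delta\le\delta_0$, and let $m^n$ be envelopes, each with finitely many nonzero terms, such that
\[
 [m^n]=\delta,\qquad m_j^n=0\ \text{ for }j<J_n,\qquad J_n\to\infty,\qquad\sum_j\|m_j^n\|_{L^2}^2\to0.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are data $(u_0^n,0)\in\mathfrak D(m^n)$ in $\mathcal S_0$ and times $t_n\to0$ for which \eqref{eq:instant} holds.
\item For the models \textup{(M)}, \textup{(H)}, \textup{(O)} and each $T\in(0,T_0]$, there are data $(0,r_0^n)\in\mathfrak D(m^n)$ in $\mathcal S_0$ such that
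\[
 \liminf_{n\to\infty}\bigl(\|\nabla X_n(T)-I\|_{L^\infty}+\|r_0^n\|_{L^\infty}\bigr)>0.
\]
\end{enumerate}
\end{proposition}

The existence assertion follows from Proposition~\ref{prop:fixed} with $K=1$. Comparing with the zero solution in \eqref{eq:lipschitz}, we get, for $T\le T_0$,
\begin{equation}\label{eq:apriori}
 \|v\|_{\cZ_T}\lesssim\|u_0\|_{\cA^{-1}}+T\|r_0\|_{\cA},\qquad
 \|R\|_{\cA(C_T)}\lesssim\|u_0\|_{\cA^{-1}}+\|r_0\|_{\cA}.
\end{equation}
Below, errors in $v$ are measured in $\cZ_T$. Errors in $\nabla v$, $\Theta$ and $\Sigma$ are measured in $\cA(L^1_T)$. Errors in $R$, $A$ and expressions built from them are measured in $\cA(C_T)$.

\subsection{Packets and the far field}
Choose a real nonzero $\phi\in\mathcal S_0$ with spectrum in
\[
 \{4/3<|\xi|<2,\ |\xi_2|<|\xi_1|/2\}.
\]
With $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, put
\[
 \psi=\nabla^\perp\phi,\qquad\Psi=(\nabla^\perp\otimes\nabla^\perp)\phi.
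\]
Both fields are divergence free, and $\Psi$ is symmetric.

Let $m$ be an envelope with $[m]=\delta$. Let $x_0\in\R^d$, let $\mathcal I\subset\Z\times\Z^d$ be finite, and let $\varepsilon_{jk}$ be independent random signs. For a profile $\Phi\in\mathcal S_0$ with spectrum in $\{4/3<|\xi|<2\}$, define
\[
 \Phi^\sharp(x)=\sum_{(j,k)\in\mathcal I}\varepsilon_{jk}c_{jk}\Phi\bigl(2^j(x-x_0)+k\bigr),\qquad
 c_{jk}=c_*m_j(x_0-2^{-j}k).
\]
The block $\Delta_j\Phi^\sharp$ consists exactly of the terms with index $j$. The envelope inequality and the decay of $\Phi$ give $|\Delta_j\Phi^\sharp|\le C_\Phi c_*m_j$. We fix $c_*>0$ so small that the following data lie in $\mathfrak D(m)$ for $T\le1$:
\begin{enumerate}
\item[(V)] $u_0=\sum_{\mathcal I}\varepsilon_{jk}c_{jk}2^j\psi(2^j(x-x_0)+k)$ and $r_0=0$, for any law;
\item[(M)] $u_0=0$ and $b_0=\psi^\sharp$;
\item[(H)] $u_0=0$ and $H_0=\Psi^\sharp$;
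\item[(O)] $u_0=0$ and $\tau_0=\bigl(2\Psi-(\tr\Psi)I-2T(\nabla\psi)^{\rm s}\bigr)^\sharp$.
\end{enumerate}

Let $\cT=\nabla(-\Delta)^{-1}\PP\diver$. Then
\begin{equation}\label{eq:response}
 \nabla\int_0^t\PP\cD[\Sigma]\,ds=\int_0^t(I-e^{(t-s)\Delta})\cT\Sigma(s)\,ds.
\end{equation}
The kernel $\mathsf K$ of $\cT$ is smooth and homogeneous of degree $-d$ away from the origin. For a Schwartz field $\Sigma$ and $|z|\ge1$, the usual kernel estimates for multipliers of order zero give
\begin{equation}\label{eq:far}
 \cT\Sigma(z)=\mathsf K(z)\int\Sigma+O(|z|^{-d-1}),\qquad
 |e^{t\Delta}\cT\Sigma(z)|\lesssim(|z|+\sqrt t)^{-d}.
\end{equation}
The constants are controlled by finitely many Schwartz seminorms of $\Sigma$.

\subsection{The averaged response}
\begin{lemma}\label{lem:average}
Let $\delta$ and $T$ be small, and suppose that $m_j=0$ unless $2^{-j}\le T$. In each of the four cases,
\begin{equation}\label{eq:average}
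 \EE\,\nabla Y(T,x_0)=\alpha_T\Bigl(\sum_{\mathcal I}c_{jk}^2\,\Gamma(4^jT,k)+\mathcal E\Bigr),
\end{equation}
where
\[
\begin{array}{c|c|c|c}
 &\textup{(V)}&\textup{(M), (H)}&\textup{(O)}\\ \hline
 \alpha_T&1&T&-\mu_1^2T^3\\
 \mathcal E&O(\delta^3+T\delta)&O(T\delta^2)&O(T\delta^2)
\end{array}
\]
The function $\Gamma$ depends only on the case. There is a symmetric matrix $\mathsf R$, not a multiple of $I$, such that
\begin{equation}\label{eq:Gamma}
 \Gamma(t,z)=\mathsf K(z)\mathsf R+O\bigl(|z|^{-d}(|z|^{-1}+|z|t^{-1/2})\bigr),\qquad1\le|z|\le\sqrt t.
\end{equation}
\end{lemma}

\begin{proof}
Averaging removes all terms that are linear in the data. In a quadratic term it keeps only the interaction of each packet with itself.

\emph{Case} (V). Put $v_1=e^{t\Delta}u_0$ and $Y_1=\int_0^tv_1$. By \eqref{eq:apriori}, $\|\sS(R)\|_{\cA(L^1_T)}\lesssim T\delta$. Hence
\begin{gather*}
 v=v_1+O(\delta^2+T\delta),\qquad A=I-\nabla Y_1+O(\delta^2+T\delta),\\
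 \Theta=-\cH[v_1\otimes v_1]+O(\delta^3+T\delta).
\end{gather*}
Substitution in \eqref{eq:Sigma} gives $v=v_1+v_2+O(\delta^3+T\delta)$, where
\[
 v_2=\QQ\cD[v_1\otimes v_1]-\cD[\nabla v_1(\nabla Y_1+\nabla Y_1^\top)]
 =Y_1\cdot\nabla v_1-\PP\cD[v_1\otimes v_1].
\]
The second equality follows from $\diver v_1=\diver Y_1=0$, which gives
\[
 (\partial_t-\Delta)(Y_1\cdot\nabla v_1)=\diver\bigl(v_1\otimes v_1-\nabla v_1(\nabla Y_1+\nabla Y_1^\top)\bigr).
\]
By scaling, \eqref{eq:average} holds with $\Gamma(t,\cdot)=\nabla\int_0^tv_2$, computed for $u_0=\psi$.

For this datum, $v_1(t)$ decays exponentially in the Schwartz class. So the contribution of $Y_1\cdot\nabla v_1$ to $\Gamma$ is bounded in that class. To the other term apply \eqref{eq:response} and \eqref{eq:far}. The part containing the heat semigroup is $O(t^{-d/2})$, which is $O(|z|^{1-d}t^{-1/2})$ for $|z|\le\sqrt t$. This proves \eqref{eq:Gamma} with $\mathsf R=-\int_0^\infty\!\int v_1\otimes v_1$.

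\emph{A reduction for $u_0=0$.} Put $\epsilon=\|v\|_{\cZ_T}$, so that $\epsilon\lesssim T\delta$. Let $\pi\in\cA(C_T)$ be scalar, and set
\[
 \mathsf S=\sS(R)+\pi I,\qquad h=\|\cH[\mathsf SA^\top]\|_{\cA(L^1_T)}.
\]
By \eqref{eq:hodge}, replacing $\sS(R)$ by $\mathsf S$ adds $\pi I$ to $\Theta$ and leaves $\Sigma$ unchanged. After this replacement, \eqref{eq:Theta} gives $\Theta=\cH[\mathsf SA^\top]+O(\epsilon^2+\epsilon h)$. Consequently
\begin{equation}\label{eq:reduced}
 v=\PP\cD[\mathsf SA^\top]+O(\epsilon^2+\epsilon h).
\end{equation}
Since $\cD=\cD\cH$, this also shows that $\epsilon\lesssim h$.

\emph{Cases} (M) \emph{and} (H). Take $\pi=0$. Then $h\lesssim T\delta$, and $R=r_0+O(\epsilon)$ because $g=0$. So \eqref{eq:reduced} gives
\[
 v=\PP\cD[\sS(r_0)]+O(T\epsilon).
\]
The linear part of $\sS(r_0)$ is zero or divergence free, so only the quadratic part contributes. It follows that $\epsilon\lesssim T\delta^2$, and the error is $O(T^2\delta^2)$. By \eqref{eq:response}, \eqref{eq:average} holds with
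\begin{equation}\label{eq:Gamma-stress}
 \Gamma(t,\cdot)=\int_0^1\sigma^\iota(I-e^{(1-\sigma)t\Delta})\cT\Sigma_*\,d\sigma,
\end{equation}
where $\iota=0$, and $\Sigma_*=\psi\otimes\psi$ or $\Sigma_*=\Psi^2$. For $\iota\in\{0,1\}$, the bounds \eqref{eq:far} show that \eqref{eq:Gamma-stress} satisfies \eqref{eq:Gamma} with $\mathsf R=(1+\iota)^{-1}\int\Sigma_*$.

\emph{Case} (O). Write $\tau_0=\tau'+T\tau''$, where
\[
 \tau'=\bigl(2\Psi-(\tr\Psi)I\bigr)^\sharp,\qquad\tau''=-2\mathsf M^{\rm s},\qquad\mathsf M=(\nabla\psi)^\sharp.
\]
Since $\diver\psi=0$, we have $\cT\tau''=\mathsf M$. Equation \eqref{eq:R} gives $R=e^{-at}\tau_0+O(\epsilon)$. Take $\pi=\mu_1e^{-at}(\tr\Psi)^\sharp$. Then
\[
 \mathsf SA^\top=\mu_1e^{-at}(2\Psi^\sharp+T\tau'')+O(\epsilon).
\]
As $\diver\Psi^\sharp=0$, we get $h\lesssim T^2\delta+T\epsilon$. Hence $\epsilon+h\lesssim T^2\delta$, and the error in \eqref{eq:reduced} is $O(T^4\delta^2)$. It also follows that
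\[
 \nabla v=\mu_1T(I-e^{t\Delta})\mathsf M+O(T^3\delta).
\]
Our assumption on the frequencies gives $\|e^{t\Delta}\mathsf M\|_{\cA(L^1_T)}\lesssim T^2\delta$. Therefore
\[
 \nabla v=\mu_1T\mathsf M+O(T^3\delta),\qquad
 A=I-\mu_1Tt\,\mathsf M+O(T^3\delta),\qquad
 R=\tau'+O(T\delta).
\]

Now average \eqref{eq:R}, using $\EE\tau_0=0$ and these three expansions. We find
\[
 \EE R=-\mu_1Tt\,\EE\,Q(\tau',\mathsf M)+O\bigl(T^3\delta^2+\|\EE v\|_{\cZ_T}\bigr).
\]
Since $\EE\pi=0$ and $\mathsf S=2\mu_1\Psi^\sharp+O(T\delta)$, it follows that
\[
 \EE[\mathsf SA^\top]=-\mu_1^2Tt\,\EE\bigl[Q(\tau',\mathsf M)+2\Psi^\sharp\mathsf M^\top\bigr]+O\bigl(T^3\delta^2+\|\EE v\|_{\cZ_T}\bigr).
\]
Insert this in the average of \eqref{eq:reduced}. Passing from $\cA(C_T)$ to $\cA(L^1_T)$ gains a factor $T$. So $\|\EE v\|_{\cZ_T}\lesssim T^3\delta^2$, and
\[
 \EE v=-\mu_1^2T\,\PP\cD\Bigl[t\,\EE\bigl(Q(\tau',\mathsf M)+2\Psi^\sharp\mathsf M^\top\bigr)\Bigr]+O(T^4\delta^2).
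\]
This gives \eqref{eq:average} and \eqref{eq:Gamma-stress}, with $\iota=1$ and
\[
 \Sigma_*=Q\bigl(2\Psi-(\tr\Psi)I,\nabla\psi\bigr)+2\Psi(\nabla\psi)^\top.
\]

\emph{The matrix $\mathsf R$.} Put $\xi^\perp=(-\xi_2,\xi_1,0,\dots,0)$ and use Plancherel's theorem. In cases (V), (M) and (H), $\pm\mathsf R$ is the integral of $\xi^\perp\otimes\xi^\perp|\widehat\phi|^2$ against a positive weight. Hence $|\mathsf R_{11}|<|\mathsf R_{22}|$.

In case (O), the term $\Psi(\nabla\psi)^\top$ has integral zero because $\xi^\perp\cdot\xi=0$. The matrix $2\xi^\perp\otimes\xi^\perp-|\xi^\perp|^2I$ has eigenvalue $|\xi^\perp|^2$ on $\xi^\perp$ and $-|\xi^\perp|^2$ on $\xi$. So for every $\gamma$,
\[
 Q\bigl(2\xi^\perp\otimes\xi^\perp-|\xi^\perp|^2I,\ \xi^\perp\otimes\xi\bigr)
 =|\xi^\perp|^2(\xi^\perp\otimes\xi+\xi\otimes\xi^\perp).
\]
The $(1,2)$ entry is $|\xi^\perp|^2(\xi_1^2-\xi_2^2)$, which is positive on the spectrum of $\phi$. Thus $\mathsf R$ is symmetric and $\mathsf R_{12}>0$.
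\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
The kernel $\mathsf K(\cdot)\mathsf R$ has symbol $-|\xi|^{-2}(\PP(\xi)\mathsf R\xi)\otimes\xi$. This symbol vanishes exactly at the eigenvectors of $\mathsf R$, so it is not constant. The kernel is therefore not supported at the origin. Hence there are an open cone $\mathcal C$, a linear functional $\Lambda$ and $c_0>0$ such that
\[
 \Lambda(\mathsf K(z)\mathsf R)\ge2c_0|z|^{-d}\qquad(z\in\mathcal C).
\]
By \eqref{eq:Gamma}, there is $L_0\ge1$ such that
\begin{equation}\label{eq:cone}
 \Lambda(\Gamma(t,z))\ge c_0|z|^{-d}\qquad\text{for }z\in\mathcal C,\quad L_0\le|z|\le\sqrt t/L_0.
\end{equation}
Rotating the profiles rotates $\Gamma$, $\mathcal C$ and $\Lambda$. Indeed, the three models are isotropic, and in case (V) the function $\Gamma$ does not involve the law. We fix finitely many rotations whose cones cover $\R^d\setminus\{0\}$.

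Choose $\lambda_n\to0$ with
\[
 \lambda_n\ge2^{-J_n},\qquad\lambda_n^{-d}\sum_j\|m_j^n\|_{L^2}^2\to0.
\]
In (a), take $T=t_n=\lambda_n$. In (b), $T$ is fixed. For large $n$, Lemma~\ref{lem:average} applies in both cases and $\lambda_n\le\sqrt T/L_0$. We write $m=m^n$ and distinguish two cases by means of a small constant $\theta\in(0,1/2)$, independent of $\delta$, $T$ and $n$.

\emph{The quadratic case: $[m]_1\le\theta\delta$.} Here $[m]_2\ge\delta/2$. Each $m_j$ varies by a bounded factor on cubes of side $2^{-j}$. So there is $x_0$ such that
\[
 \sum_j\sum_{k\in\Z^d}(1+|k|)^{-d}m_j(x_0-2^{-j}k)^2\gtrsim\delta^2.
\]
The terms with $|k|<L_0$ contribute at most $C_{L_0}\theta^2\delta^2$. Those with $|k|>2^j\lambda_n$ contribute at most $C\lambda_n^{-d}\sum_j\|m_j\|_{L^2}^2$, which tends to zero. Fix $\theta$ small. For large $n$, the remaining terms have sum at least $c\delta^2$, and one of the cones contains a fixed fraction of this sum.

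Let $\mathcal I$ consist of the remaining indices with $k$ in that cone and $m_j\not\equiv0$, and rotate the profiles accordingly. By \eqref{eq:average} and \eqref{eq:cone},
\[
 \alpha_T^{-1}\,\EE\,\Lambda(\nabla Y(T,x_0))\ge c\delta^2-C|\mathcal E|\ge\tfrac c2\delta^2,
\]
provided $\delta_0,T_0$ are small and $n$ is large. For at least one choice of signs, $|\nabla Y(T,x_0)|\gtrsim|\alpha_T|\delta^2$. This bound does not depend on $n$.

\emph{The linear case: $[m]_1>\theta\delta$.} Choose $x_0$ with $\sum_jm_j(x_0)>\theta\delta$. For (a), fix $z_0$ with $\nabla\Delta^{-1}\psi(z_0)\ne0$ and put
\[
 u_0=c\sum_jm_j(x_0)2^j\psi\bigl(2^j(x-x_0)+z_0\bigr).
\]
For a small fixed $c$ we have $(u_0,0)\in\mathfrak D(m)$. As in case (V), $v=e^{t\Delta}u_0+O(\delta^2+T\delta)$. Therefore
\[
 \nabla Y(T,x_0)=c\sum_jm_j(x_0)\bigl[\nabla(-\Delta)^{-1}(I-e^{4^jT\Delta})\psi\bigr](z_0)+O(\delta^2+T\delta).
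\]
Here $4^jT\ge2^{J_n}\to\infty$. So $|\nabla Y(T,x_0)|\gtrsim\theta\delta$ if $\delta_0$ is small and $n$ is large.

For (b), let $\Phi=\psi$ in model (M) and $\Phi=\Psi$ in the other two. Fix $z_0$ with $\Phi(z_0)\ne0$ and put $r_0=c\sum_jm_j(x_0)\Phi(2^j(x-x_0)+z_0)$. Then $(0,r_0)\in\mathfrak D(m)$ and $|r_0(x_0)|\gtrsim\theta\delta$.\qed

\section{Applications}\label{sec:applications}

\subsection{Maximality among solid spaces}
We prove Theorem~\ref{thm:max}. The quantity $[m]$ is unchanged by the dilation $m_j\mapsto m_{j-k}(2^k\cdot)$, so $(\cA^{-1},\cA)$ is critical. Both spaces are solid because $|\Delta_jh|\le f_j^*$ implies $h_j^*\le f_j^*$. Stability follows from \eqref{eq:apriori}.

For the converse, let $(E,\sigma)$ be $(E_u,1)$ or $(E_r,0)$, and suppose that the asserted inequality fails. Then there are $f^n\to0$ in $E$ with $[(2^{-j\sigma}(f^n)_j^*)_j]>1$. Define
\[
 m_j^n(x)=\mathbf 1_{|j|\le\varrho_n}\,2^{-j\sigma}\sup_{|y|\le\varrho_n}(1+2^j|x-y|)^{-N}|\Delta_jf^n(y)|.
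\]
These are envelopes with finitely many nonzero terms, all in $L^2$. By monotone convergence, $1<[m^n]<\infty$ if $\varrho_n$ is large.

Dilate $f^n$ and $m^n$ together. We may then assume that $m_j^n=0$ for $j<n$ and $\sum_j\|m_j^n\|_{L^2}^2\to0$. By criticality we still have $f^n\to0$ in $E$. Finally, multiply $m^n$ by $\delta/[m^n]$, where $\delta=\min(1,\delta_0)$.

Apply Proposition~\ref{prop:lower}, part (a) if $\sigma=1$ and part (b) if $\sigma=0$. In part (b), take $T$ smaller than the time in \eqref{eq:stable}. The blocks of the resulting data are bounded by $(f^n)_j^*$. By solidity these data tend to zero in $E$, and this contradicts \eqref{eq:stable}.\qed

\subsection{The envelope criterion}
We prove Theorem~\ref{thm:envelope}. Assume first that $[m]_{\rm ess}=0$. For a datum in $\mathfrak D(m)$, let $f$ be $r_0$ or $\nabla\Delta^{-1}u_0$. Then
\[
 |\Delta_jf|+2^{-j}|\nabla\Delta_jf|\lesssim m_j,
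\]
so each block ranges over a relatively compact subset of $L^2$. Also $\sum_{j\le J}2^{jd/2}\|m_j\|_{L^2}<\infty$. Hence $S_Jf$ ranges over a relatively compact subset of $\B^{d/2}_{2,1}\subset\cA$. Moreover
\[
 [(f-S_Jf)^*]\lesssim[(m_j\mathbf 1_{j\ge J-1})_j]\longrightarrow0,
\]
uniformly in $f$. So $\mathfrak D(m)$ is relatively compact in $\cX$. It follows that $\|e^{t\Delta}u_0\|_{\cZ_T}\to0$ as $T\to0$, uniformly over $\mathfrak D(m)$. Proposition~\ref{prop:fixed} now gives (i).

If $[m]_{\rm ess}>0$, fix $0<\delta<\min(\delta_0,[m]_{\rm ess})$. By monotone convergence, for each $n$ there is $n'$ such that $\bar m^n=(m_j\mathbf 1_{n\le j\le n'})_j$ satisfies $[\bar m^n]\ge\delta$. If $[m]_{\rm ess}=\infty$, we can also arrange $[\bar m^n]\ge n$. These quantities are finite because $m_j\lesssim2^{jd/2}\|m_j\|_{L^2}$ and $\kappa_j\le2^{jd}$. Apply Proposition~\ref{prop:lower}(a) to $\epsilon_n\bar m^n$, where $\epsilon_n=\delta/[\bar m^n]$.\qed

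\subsection{Besov and logarithmic data}
We prove Corollary~\ref{cor:classes}. For (i), let $f$ be $r_0$ or $\nabla\Delta^{-1}u_0$. Then
\[
 \sum_j2^{jd/p}\|\Delta_jf\|_{L^{2p}}^2\le\|f\|_{\B^{d/p}_{p,\infty}}\sum_j\|\Delta_jf\|_{L^\infty}<\infty.
\]
By Lemma~\ref{lem:linear}(i) with exponent $2p$, the Littlewood--Paley series of $f$ converges in $\cA$.

For (ii), the envelope $m_j=2^{-j}(u_0)_j^*+(r_0)_j^*$ satisfies $\sum_j\|m_j\|_{L^2}^2<\infty$. For $j\ge1$ we have $m_j\le a_j$. Splitting the convolution at distance $1$ gives
\[
 \kappa_j*m_j^2\lesssim ja_j^2+\|m_j\|_{L^2}^2.
\]
Thus \eqref{eq:series} implies $[m]_{\rm ess}=0$, and Theorem~\ref{thm:envelope}(i) applies.

If \eqref{eq:series} fails, put $a_j'=\min(a_j,1)$ and
\[
 m_j(x)=a_j'(1+2^{j/2}|x|)^{-N}\quad(j\ge1),\qquad m_j=0\quad(j\le0).
\]
This is an envelope with $\sum_j\|m_j\|_{L^2}^2<\infty$. It has $m_j(0)=a_j'$ and $\kappa_j*m_j^2(0)\gtrsim j(a_j')^2$. Hence $[m]_{\rm ess}=\infty$, and Theorem~\ref{thm:envelope}(ii) applies.

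For (iii), use H\"older's inequality and its converse. The series $\sum a_j$ converges throughout the class exactly when $\alpha>1-1/q$, or when $q=1$ and $\alpha\ge0$. The series $\sum ja_j^2$ does so exactly when $\alpha\ge1/2$ if $q\le2$, and when $\alpha>1-1/q$ if $q>2$. Intersecting these conditions gives the stated range.\qed

\begin{remark}[Data beyond the Besov endpoint]\label{rem:example}
The envelope $m_j=j^{-1}(1+2^j|x-je_1|)^{-N}$, $j\ge1$, satisfies $\sum_{j\ge J}m_j\lesssim J^{-1}$ and $\kappa_j*m_j^2\lesssim j^{-2}$. So $[m]_{\rm ess}=0$, and Theorem~\ref{thm:main} applies to
\[
 u_0=\sum_{j\ge1}j^{-1}2^j\psi\bigl(2^j(x-je_1)\bigr).
\]
This field is not in $\B^{-1}_{\infty,1}$. Moreover $\|\nabla e^{t\Delta}u_0\|_{L^\infty}\gtrsim4^j/j$ for $t\simeq4^{-j}$, so its heat flow is not integrable in time with values in Lipschitz functions.
\end{remark}

\begin{remark}[Physical constraints]
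In models (M) and (H), equation \eqref{eq:R} gives $b\circ X=Fb_0$ and $(I+H)\circ X=F(I+H_0)$. By Lemma~\ref{lem:transform} and $\det F=1$, the constraints $\diver b=0$, $\diver H^\top=0$ and $\det(I+H)=1$ are propagated.
\end{remark}

\section{Limitations and open questions}
The maximality in Theorem~\ref{thm:max} is relative to solid spaces, with the same exponent $N$ in the definitions of solidity and of $\cA$. It says nothing about norms that use cancellation or geometric structure, such as the Fourier $L^1$ norms in \cite{BGG}. For model (H), part (ii) concerns unconstrained matrix data, which is the setting of the analytic theory in \cite{Guo}.

Our negative results prove a failure of continuity. We do not prove norm inflation, which \cite{CNY,BGG} obtain in particular Besov spaces.

In Corollary~\ref{cor:classes} the solution stays in $\cX$; we do not claim that it stays in the smaller class containing the datum. This is why the exponent $1/2$ for $q<2$ can lie below the threshold $1/q$ found in \cite{Cui} for Navier--Stokes solutions that remain in the logarithmic space.

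Uniqueness is proved in the class of Definition~\ref{def:solution}, and not among all distributional solutions in $C([0,T];\cX)$. Laws that are nonlinear in $\nabla u$, variable density and domains with boundary are not treated.

\end{document}
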